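\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mb}{\overline M}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Regular quantization and rational ellipticity]
{Compact K\"ahler Manifolds with a Regular Quantization
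Are Rationally Elliptic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a compact K\"ahler manifold with a regular quantization
is rationally elliptic and has big tangent bundle, in every dimension
and for every polarization. Its rational cohomology ring is a complete
intersection, and in complex dimension $n$ it satisfies the sharp
bounds $b_2\le n$ and $\sum b_k\le2^n$. It suffices that infinitely
many multiples of the metric be balanced, or that the Bergman density
have a finite expansion. The main step shows that Calabi's diastasis
has no critical point off the diagonal. This identifies the real
cotangent bundle symplectically with an affine variety. As
applications, neither hypothesis can hold on a blow-up at two or more
points, and on complete intersections of dimension at least three they
characterize the standard metrics of projective spaces and quadrics.
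The conjecture of Arezzo--Loi--Zuddas that regular quantizations are
homogeneous is not proved in general.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

We prove that the compact K\"ahler manifolds on which Berezin
quantization is regular share the main homotopical and birational
properties of flag manifolds. Let $(L,h)$ be a positive Hermitian line
bundle on a compact connected complex manifold $M$. Suppose that the
Bergman density of $L^m$ is constant for infinitely many $m$, or that
it is a Laurent polynomial in $m$ for all large $m$. Then $M$ is a
rational variety with big tangent bundle, only finitely many of its
rational homotopy groups are nonzero, and its rational cohomology ring
is a complete intersection. We assume no Einstein equation, no
symmetry, and no bound on the dimension or on the Picard number.

The central step turns the reproducing property of the Bergman kernel
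into a Morse-theoretic statement. The hypotheses give a mean value
formula for holomorphic functions, weighted by powers of the diastasis
centered at a point $y$. We extend this formula to functions whose
poles are about twice as large as those allowed by holomorphic
sections. In that range we can test it on a function that peaks at any
other point $x$. If $x$ were a critical point of the diastasis, one
side of the formula would converge to a nonzero Gaussian integral and
the other side to zero. Hence there is no such point. The complement of
the polar divisor in $M\times\Mb$ is then an affine variety
symplectomorphic to the cotangent bundle of $M$, and a theorem of
McLean \cite{McLean} applies.

The Bergman density entered quantization through the coherent states of
Rawnsley \cite{Rawnsley}. Cahen--Gutt--Rawnsley \cite{CGR1,CGR2}
developed Berezin quantization under the condition that the density be
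constant for every tensor power, and called such quantizations
\emph{regular}. Constancy for a single power is Donaldson's balanced
condition \cite{Donaldson}. The asymptotics of the density were studied
by Tian \cite{Tian} and Zelditch \cite{Zelditch}; see Ma--Marinescu
\cite{MM} for a full account. By Lu's computation of the first
coefficients \cite{Lu}, a regular quantization has constant scalar
curvature. Invariant polarized metrics on flag manifolds are regular
\cite{CGR1,AL}, and no other compact examples are known.

Arezzo--Loi--Zuddas \cite{ALZ} conjectured that a compact K\"ahler
manifold with infinitely many balanced multiples is homogeneous. They
treated curves and toric K\"ahler--Einstein manifolds of dimension at
most four. Using Hulin's theorem \cite{Hulin}, they excluded
K\"ahler--Einstein metrics of nonpositive scalar curvature. They also
excluded the Arezzo--Pacard metrics \cite{AP} on blow-ups with
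sufficiently small exceptional divisors. In the opposite direction,
Cannas Aghedu--Loi \cite{CAL} proved that the Simanca metric on the
blow-up of $\CC^2$ is regular, and suggested that it could be used to
construct compact nonhomogeneous examples. Loi--Mossa--Zuddas
\cite{LMZ} studied metrics whose Bergman density has a finite
expansion, and conjectured that their scalar curvature is constant.

Recent work concerns two neighboring problems. Balanced metrics are
induced by maps to projective space. Compact projectively induced
K\"ahler--Einstein manifolds are now known to be homogeneous in the
toric case (Huang \cite{Huang}), in dimension two (Caib\u ar--Loi
\cite{CaibarLoi}), and in dimension three (Lee \cite{Lee}). Finite
expansions are related to the vanishing of the logarithmic term of the
Szeg\H{o} kernel. For that condition, Lu--Tian \cite{LuTian} proved
local rigidity of the Fubini--Study metric, and Loi--Palmieri--Zuddas
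\cite{LPZ} and Lu--Shi \cite{LuShi} obtained local rigidity results on
compact Hermitian symmetric spaces.

We now fix the setting. Let $n=\dim_\CC M\ge1$, and put
$\omega=\frac{i}{2\pi}R^L$ and $dv=\omega^n/n!$. For an
$L^2$-orthonormal basis $\{s_j\}$ of $H^0(M,L^m)$, the Bergman density
is $B_m=\sum_j|s_j|^2_{h^m}$.

\begin{assumption}\label{ass:main}
At least one of the following holds:
\begin{enumerate}
\item[(i)] $B_m$ is constant for infinitely many $m$;
\item[(ii)] $B_m$ has a finite expansion: there is a Laurent polynomial
in $m$, whose coefficients are functions on $M$, that equals $B_m$ for
all sufficiently large $m$.
\end{enumerate}
\end{assumption}

A regular quantization satisfies both alternatives. In
alternative~(ii) the coefficients need not be constant, so no curvature
equation is assumed.

Recall that a closed simply connected manifold is \emph{rationally
elliptic} if $\bigoplus_k\pi_k\otimes\QQ$ is finite-dimensional. The
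holomorphic tangent bundle $T_M$ is \emph{big} if
$\limsup_k k^{1-2n}\dim H^0(M,\Sym^kT_M)>0$.

\begin{theorem}[Rational ellipticity and bigness]\label{thm:main}
Under Assumption~\ref{ass:main}, the following hold.
\begin{enumerate}
\item[(a)] The real cotangent bundle $T^*M$ is symplectomorphic to a
smooth affine variety. The manifold $M$ is simply connected and
rationally elliptic.
\item[(b)] One has $H^{p,q}(M)=0$ for $p\ne q$. The ring $H^*(M,\QQ)$
is the quotient of a graded polynomial ring by a regular sequence, and
\begin{equation}\label{eq:betti}
 b_2(M)\le n,\qquad \sum_k b_k(M)\le2^n.
\end{equation}
\item[(c)] The variety $M$ is rational, and $T_M$ is big.
\item[(d)] In alternative~(i), there are positive rational numbers
$\alpha_1,\ldots,\alpha_n$ such that
\[
 \chi(M,L^m)=\prod_{j=1}^n\Bigl(1+\frac m{\alpha_j}\Bigr).
\]
\end{enumerate}
\end{theorem}

Both inequalities in \eqref{eq:betti} are equalities for $(\PP^1)^n$.
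For flag manifolds, (b) reflects Borel's presentation of the cohomology
ring and (d) the Weyl dimension formula.

The first application removes the smallness condition from the blow-up
theorem of \cite{ALZ}, apart from a one-point case. Outside that case
it rules out the construction suggested in \cite{CAL}, in every
K\"ahler class.

\begin{corollary}[Blow-ups]\label{cor:blowup}
Let $M$ be the blow-up of a compact connected complex manifold $X$ of
dimension $n\ge2$ at $k\ge1$ distinct points. If some $(L,h)$ on $M$
satisfies Assumption~\ref{ass:main}, then $k=1$, and $X$ is
bimeromorphic to $\PP^n$ with the rational cohomology ring of $\PP^n$.
\end{corollary}

The second application determines the metric itself, and proves the
conjectures of \cite{ALZ} and \cite{LMZ} for complete intersections of
dimension at least three. It is a counterpart of Hano's theorem
\cite{Hano} on Einstein complete intersections. Here the metric need
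not be induced by the given embedding, nor be close to a homogeneous
one.

\begin{corollary}[Complete intersections]\label{cor:ci}
Let $M\subset\PP^N$ be a smooth complete intersection of dimension
$n\ge3$, and let $(L,h)$ satisfy Assumption~\ref{ass:main}. Then
$(M,\omega)$ is holomorphically isometric to $\PP^n$ or to the quadric
$Q^n$, with a multiple of its standard metric.
\end{corollary}

We do not prove either conjecture in full. Theorem~\ref{thm:main}
confines a compact counterexample to the manifolds satisfying (a)--(c),
but some of these are not homogeneous. Section~\ref{sec:examples} shows
that our Morse-theoretic statement alone cannot close this gap.

Section~\ref{sec:prelim} constructs the diastasis and lists the results
that we import. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}, and the two corollaries in
Section~\ref{sec:applications}. Section~\ref{sec:examples} contains two
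examples.

\section{Analytic and topological preliminaries}\label{sec:prelim}

We first bring the two alternatives of Assumption~\ref{ass:main} to a
common algebraic form. We then state the theorems on integration,
symplectic topology and rational homotopy that are used later.

\subsection{The polarized kernel and the diastasis}

Let $\Mb$ be the conjugate manifold, and write $\bar y$ for $y\in M$
regarded as a point of $\Mb$. The diagonal
$\Delta=\{(x,\bar x)\}\subset M\times\Mb$ is maximally totally real.
Hence an identity between holomorphic objects that holds on $\Delta$
holds everywhere; we call this \emph{polarization}. The Bergman kernel
$P_m(x,\bar y)=\sum_js_j(x)\overline{s_j(y)}$ is a holomorphic section
of $L^m\boxtimes\overline L^m$. We represent sections by functions in
local frames $e$ of $L$, and write $|e|_h^2=e^{-\varphi}$. Then
$P_m(x,\bar x)=B_m(x)e^{m\varphi(x)}$, and
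\begin{equation}\label{eq:reproducing}
 s(y)=\int_Ms(x)\overline{P_m(x,\bar y)}\,e^{-m\varphi(x)}dv(x),
 \qquad s\in H^0(M,L^m).
\end{equation}
We use two standard estimates \cite[Chapter~4]{MM}:
\begin{equation}\label{eq:standard}
 B_m=m^n+O(m^{n-1}),\qquad
 |P_m(x,\bar y)|_{h^m}=O(m^{-\infty})\quad\text{for fixed }x\ne y.
\end{equation}

\begin{lemma}[Algebraic form of the hypotheses]\label{lem:kernel}
Under Assumption~\ref{ass:main}, there are an integer $\ell\ge1$ and a
holomorphic section $K$ of $L^\ell\boxtimes\overline L^\ell$ with
$K(x,\bar x)=e^{\ell\varphi(x)}$. Put
\begin{equation}\label{eq:definitions}
\begin{gathered}
 \Psi(x,y)=\frac{|K(x,\bar y)|^2}{K(x,\bar x)K(y,\bar y)},\qquad
 D=-\frac1\ell\log\Psi,\\
 U=\{K\ne0\}\subset M\times\Mb,\qquad
 F_y=\{x\in M:K(x,\bar y)\ne0\}.
\end{gathered}
\end{equation}
Then $\Psi$ is symmetric, $\Psi(x,x)=1$, and $\Psi(x,y)<1$ for
$x\ne y$. Moreover, there are regular functions
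$a_0=1,a_1,\ldots,a_r$ on $U$ and an infinite set $\mathcal S$ of
positive integers with the following property. For every $y\in M$ and
every regular function $f$ on $F_y$,
\begin{equation}\label{eq:mean}
 \sum_{j=0}^rm^{n-j}\int_{F_y}f(x)\,\overline{a_j(x,\bar y)}\,
 e^{-mD(x,y)}dv(x)=f(y)
\end{equation}
for all sufficiently large $m\in\mathcal S$.
\end{lemma}

\begin{proof}
Symmetry of $\Psi$ follows from the identity
$K(y,\bar x)=\overline{K(x,\bar y)}$, which holds by polarization.

\emph{Alternative (i).}
Let $\mathcal S$ consist of the $m$ for which $B_m$ is constant, $L^m$
is very ample, and the higher cohomology of $L^m$ vanishes. For
$m\in\mathcal S$, integration gives $B_m=\chi(M,L^m)/\int_Mdv$. This is
a monic polynomial $\sum_{j=0}^na_jm^{n-j}$ with constant coefficients.
Fix $\ell\in\mathcal S$ and put $K=P_\ell/B_\ell$. Very ampleness and
the Cauchy--Schwarz inequality give $\Psi(x,y)<1$ for $x\ne y$.
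Polarization gives $(P_m/B_m)^\ell=K^m$ for $m\in\mathcal S$.
Consequently $s=fP_m(\cdot,\bar y)$ extends holomorphically to $M$ when
$m\in\mathcal S$ is large. Substituting it in \eqref{eq:reproducing}
gives \eqref{eq:mean}.

\emph{Alternative (ii).}
By \eqref{eq:standard}, we can write $B_m=\sum_{j=0}^rc_jm^{n-j}$ for
$m\ge m_0$, with $c_0=1$. Put $u_m=m^{r-n}P_m$. At each point of
$\Delta$, the sequence $u_m$ is $e^{m\varphi}$ times a monic polynomial
of degree $r$ in $m$. Its minimal annihilator is therefore
$(T-e^\varphi)^{r+1}$, where $T$ is the shift in $m$.

The matrix $(u_{m_0+i+j})_{0\le i,j\le r}$ is invertible on $\Delta$.
Indeed, a vector in its kernel would give a nonzero polynomial $q$ of
degree at most $r$ such that $q(T)u$ vanishes at $r+1$ consecutive
integers. Since $q(T)u$ is $e^{m\varphi}$ times a polynomial of degree
at most $r$, it would vanish identically, contrary to minimality.
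Cramer's rule now expresses the coefficient $-(r+1)e^\varphi$ of the
recurrence as a quotient of two determinants in the $u_m$. These
determinants are holomorphic sections of consecutive powers of
$L\boxtimes\overline L$. Thus $e^\varphi$ is the restriction to
$\Delta$ of a meromorphic section $K$ of $L\boxtimes\overline L$, and
we take $\ell=1$.

Solving a Vandermonde system extends each $c_j$ to a rational function
$a_j$ on $M\times\Mb$. By polarization,
\begin{equation}\label{eq:finite}
 P_m=K^m\sum_{j=0}^ra_jm^{n-j},\qquad m\ge m_0.
\end{equation}
Let $\Gamma$ be a prime divisor. For all but finitely many $m$, the sum
in \eqref{eq:finite} has order $\min_j\ord_\Gamma a_j$ along $\Gamma$.
For these $m$ we get $m\ord_\Gamma K+\min_j\ord_\Gamma a_j\ge0$. It
follows that $K$ is holomorphic and that every $a_j$ is regular on $U$.

If $\Psi(x,y)\ge1$, then \eqref{eq:finite} gives
$|P_m(x,\bar y)|_{h^m}\ge m^n/2$ for large $m$, so $x=y$ by
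\eqref{eq:standard}. Finally, $s=fK(\cdot,\bar y)^m$ is holomorphic for
large $m$, and \eqref{eq:reproducing} gives \eqref{eq:mean}.
\end{proof}

The function $D$ is Calabi's diastasis \cite{Calabi}. We write
$D_y=D(\cdot,y)$ and $\Psi_y=\Psi(\cdot,y)$. The varieties $U$ and
$F_y$ are complements of ample divisors, hence affine. Since
\begin{equation}\label{eq:Dlocal}
 D(x,y)=\varphi(x)+\varphi(y)-\frac1\ell\log|K(x,\bar y)|^2,
\end{equation}
the functions $D$ and $D_y$ are nonnegative, real-analytic, strictly
plurisubharmonic exhaustions of $U$ and $F_y$. Taylor expansion in
local coordinates gives
\begin{equation}\label{eq:Dquadratic}
 D(x,y)=\sum_{i,j}\varphi_{i\bar j}(y)(x_i-y_i)\overline{(x_j-y_j)}
          +O(|x-y|^3).
\end{equation}
Every regular function on $F_y$ becomes bounded after multiplication by
a sufficiently high power of $\Psi_y$.

\subsection{Imported results}

The first result follows from the integration theorem of
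Comte--Lion--Rolin \cite{CLR} and Cluckers--Miller \cite{CM}, together
with the o-minimality of $\RR_{\mathrm{an},\exp}$ \cite{DMM}.

\begin{theorem}[Subanalytic integrals]\label{thm:tame}
Let $u(t,x)$ be a bounded real subanalytic function with compact
support in $\RR\times\RR^N$. Then $t\mapsto\int u(t,x)\,dx$ is
definable in $\RR_{\mathrm{an},\exp}$. In particular, a finite sum of
such functions and of a polynomial has constant sign, possibly zero, on
some open interval immediately to the right of any given point.
\end{theorem}

A \emph{Liouville domain} is a compact manifold with a one-form
$\lambda$ such that $d\lambda$ is symplectic and the vector field dual
to $\lambda$ points outward along the boundary. The members of a smooth
family of Liouville domains have exact symplectomorphic completions
\cite[Chapter~11]{CE}. A smooth affine variety $A\subset\CC^N$ carries
the restriction of the standard symplectic form. It is the completion
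of its intersection with a large ball, with $\lambda=d^c|z|^2$; see
\cite[\S~4b]{Seidel} and \cite{McLean}.

\begin{theorem}[McLean \cite{McLean}]\label{thm:McLean}
Let $Q$ be a closed simply connected manifold. If $T^*Q$ is
symplectomorphic to a smooth affine variety, then $Q$ is rationally
elliptic.
\end{theorem}

\begin{theorem}[Halperin \cite{Halperin}]\label{thm:Halperin}
Let $Q$ be a closed, simply connected, rationally elliptic manifold
with positive Euler characteristic. Then
$H^*(Q,\QQ)\simeq\QQ[x_1,\ldots,x_k]/(R_1,\ldots,R_k)$, where the $x_i$
have even degree and the $R_i$ form a homogeneous regular sequence.
\end{theorem}

See also \cite[\S~32]{FHT}. We always take a minimal presentation.
Then the $R_i$ lie in $\mathfrak m^2$, where
$\mathfrak m=(x_1,\ldots,x_k)$.

\section{Critical points of the diastasis and the topology of
\texorpdfstring{$M$}{M}}\label{sec:proof}

Assumption~\ref{ass:main} holds throughout this section. In
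Section~\ref{subsec:mean} we extend \eqref{eq:mean} to its whole range
of convergence. In Section~\ref{subsec:peak} we use the extension to
exclude critical points. The remaining subsections draw the symplectic,
birational and cohomological consequences.

\subsection{The mean value formula for real exponents}
\label{subsec:mean}

In Lemma~\ref{lem:kernel}, the exponent must be large compared with the
pole order of $f$, and the set $\mathcal S$ may be very sparse. The
next lemma removes both restrictions.

\begin{lemma}[Extension of the mean value formula]\label{lem:mean}
Let $y\in M$, and let $f$ be regular on $F_y$. Then \eqref{eq:mean}
holds for every real $m>0$ for which all its integrals converge
absolutely.
\end{lemma}

\begin{proof}
Put $g_j=f\,\overline{a_j(\cdot,\bar y)}$. For $t\ge0$, define
\[
 R(t)=\sum_{j=0}^r\frac1{j!}\int_{\{D_y<t\}}(t-D_y)^jg_j\,dv
        -f(y)\frac{t^n}{n!}.
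\]
This function is continuous, and $|R(t)|\le Ce^{ct}$ for some $C,c$.
For every $m$ as in the statement, Fubini's theorem gives
\begin{equation}\label{eq:Laplace}
 m^{n+1}\int_0^\infty e^{-mt}R(t)\,dt
 =\sum_{j=0}^rm^{n-j}\int_{F_y}g_je^{-mD_y}dv-f(y).
\end{equation}
It is therefore enough to prove that $R\equiv0$.

Suppose that $\re R\not\equiv0$, and put
$t_1=\inf\{t:\re R(t)\ne0\}$. The functions $D_y$, $g_j$ and the
density of $dv$ are real-analytic near the compact set
$\{D_y\le t_1+1\}$. Cut this set into finitely many semianalytic pieces
that are relatively compact in coordinate charts. By
Theorem~\ref{thm:tame}, $\re R$ has constant sign on an interval
$(t_1,t_1+2\delta)$. This sign is nonzero by the choice of $t_1$.
Hence there are $c_1,C_1>0$ such that, for all large real $m$,
\[
 \left|\int_0^\infty e^{-mt}\re R(t)\,dt\right|
 \ge c_1e^{-m(t_1+\delta)}-C_1e^{-m(t_1+2\delta)}>0.
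\]
But \eqref{eq:Laplace} vanishes for all large $m\in\mathcal S$. Thus
$\re R\equiv0$, and the same argument applies to $\im R$.
\end{proof}

\subsection{Absence of critical points via peak functions}
\label{subsec:peak}

\begin{proposition}[The only critical point]\label{prop:critical}
For every $y\in M$, the point $y$ is the only critical point of $D_y$
on $F_y$.
\end{proposition}

\begin{proof}
Suppose that $x\in F_y\setminus\{y\}$ and $dD_y(x)=0$. Use unit vectors
in the fibers of $\overline L^\ell$ at $\bar x$ and $\bar y$ to regard
\[
 g(w)=\frac{K(w,\bar x)}{K(w,\bar y)}
\]
as a regular function on $F_y$. Choose these vectors so that $g(x)>0$,
and put $\theta=g\Psi_y^{1/2}$. Then
\begin{equation}\label{eq:theta}
 |g|^2=\Psi_x/\Psi_y,\qquad |g(y)|=\Psi(x,y)^{1/2}<1,\qquad
 |\theta|=\Psi_x^{1/2},\qquad\theta(x)=1.
\end{equation}
Since $M$ is compact, $|\theta|$ is bounded away from $1$ outside every
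neighborhood of $x$.

Choose $N$ so that all the functions
$\beta_j=\overline{a_j(\cdot,\bar y)}\,\Psi_y^{N/2}$ are bounded on
$F_y$. For an integer $k\ge1$, take
\[
 f=g^k,\qquad m=m_k=\frac{\ell(k+N)}2.
\]
The integrands in \eqref{eq:mean} are then the bounded functions
$\theta^k\beta_j$. Lemma~\ref{lem:mean} gives
\begin{equation}\label{eq:tested}
 \sum_{j=0}^rm_k^{n-j}\int_{F_y}\theta^k\beta_j\,dv=g(y)^k.
\end{equation}
The right side tends to zero as $k\to\infty$.

We compute the limit of the left side. Near $x$, write $\theta=e^{-S}$
with $S$ smooth and $S(x)=0$. Then $\re S=\ell D_x/2$ and
$\im S=-\arg g$. The function $\log|g|^2=\ell(D_y-D_x)$ has zero
differential at $x$. Since $g$ is holomorphic, this gives $dg(x)=0$,
and hence $dS(x)=0$. Choose real coordinates $\xi\in\RR^{2n}$ centered
at $x$, with $dv=d\xi$ at the origin. Then
\[
 S(\xi)=S_2(\xi)+O(|\xi|^3),
\]
where $S_2$ is a complex quadratic form. Its real part is positive
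definite by \eqref{eq:Dquadratic}. In particular, its matrix is
invertible, and
\[
 \gamma:=\int_{\RR^{2n}}e^{-S_2(\xi)}d\xi
 \quad\text{satisfies}\quad \gamma^2=\frac{\pi^{2n}}{\det S_2}\ne0.
\]
On a small neighborhood of $x$ we have $|\theta|\le e^{-c|\xi|^2}$ with
$c>0$. The integral over its complement is exponentially small. The
substitution $\xi\mapsto\xi/\sqrt k$ and dominated convergence give
\[
 k^n\int_{F_y}\theta^k\beta_j\,dv\longrightarrow\gamma\beta_j(x).
\]
Thus the terms of \eqref{eq:tested} with $j\ge1$ tend to zero. Since
$a_0=1$, the left side tends to
$(\ell/2)^n\gamma\,\Psi(x,y)^{N/2}\ne0$. This is a contradiction.
\end{proof}

\begin{lemma}[Contractible complements]\label{lem:contractible}
Each $F_y$ is contractible, and $\Delta\hookrightarrow U$ is a homotopy
equivalence. The manifold $M$ is simply connected, and
$\Pic M\simeq H^2(M,\ZZ)$. For every $y$, the irreducible components of
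$M\setminus F_y$ form a basis of this group.
\end{lemma}

\begin{proof}
The exhaustion $D_y$ has a single critical point, a nondegenerate
minimum, so $F_y$ is contractible. The critical set of the exhaustion
$D$ is $\Delta$, a Morse--Bott minimum by \eqref{eq:Dquadratic}. Hence
$U$ deformation retracts onto $\Delta$. The map
$\pi_1(F_y)\to\pi_1(M)$ is onto, because $M\setminus F_y$ is a proper
analytic subset. Finally, $H^2(M,F_y;\ZZ)\to H^2(M,\ZZ)$ is an
isomorphism. Its source is $H_{2n-2}(M\setminus F_y,\ZZ)$, which is
free on the irreducible components. Thus $\Pic M\to H^2(M,\ZZ)$ is
onto. It is injective because $H^1(M,\OO)=0$.
\end{proof}

\subsection{The cotangent bundle as an affine variety}

The first half of the next proof is the usual comparison of logarithmic
exhaustions; compare \cite[\S~4b]{Seidel}.

\begin{proposition}[Symplectic model]\label{prop:symplectic}
The affine variety $U$ is symplectomorphic to $T^*M$.
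\end{proposition}

\begin{proof}
Embed $U$ as a closed subvariety of $\CC^N$, and put
$\psi=\log(1+|z|^2)$. Choose a smooth projective compactification of
$U$ with simple normal crossing boundary that dominates both
$M\times\Mb$ and the closure of $U$ in $\PP^N$. Near a boundary point,
let the boundary be $\{w_1\cdots w_q=0\}$. Each of $D$ and $\psi$ has
the form
\[
 -\sum_{i=1}^qc_i\log|w_i|^2+\text{a smooth function},\qquad c_i>0.
\]
Put $D^t=(1-t)D+t\psi$ for $0\le t\le1$. Close to the boundary point,
$w_1\partial_{w_1}D^t$ is bounded away from zero, uniformly in $t$.
Hence all critical points of the strictly plurisubharmonic exhaustions
$D^t$ lie in one compact subset of $U$. For large $c$, the pairs
$(\{D^t\le c\},d^cD^t)$ form a smooth family of Liouville domains. On
$\{\psi\le c\}$, linear interpolation between $\psi$ and $|z|^2$ gives
another such family. Therefore $U$ is symplectomorphic to the
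completion of
\[
 W=\{D\le c\},\qquad\lambda=d^cD.
\]

The form $\lambda$ vanishes at the points of $\Delta$, so $\Delta$ is
Lagrangian. Weinstein's theorem identifies a neighborhood of $\Delta$
symplectically with a neighborhood of the zero section of $T^*M$. Let
$\lambda_0$ be the canonical form, and put
$\lambda_t=(1-t)\lambda_0+t\lambda$. These forms have the same
differential $\Omega$ and vanish along $\Delta$. Let $V_t$ be their
Liouville fields, and let $A$ be the linearization of $V_t$ at a point
of $\Delta$. Then $A$ vanishes on $T\Delta$, and
\[
 \Omega(Au,v)+\Omega(u,Av)=\Omega(u,v).
\]
Taking $v\in T\Delta$ gives $Au-u\in T\Delta$. Thus $A$ induces the
identity on the normal space. For a fiber norm $|p|$ on $T^*M$, it
follows that $V_t|p|^2=2|p|^2+O(|p|^3)$, uniformly in $t$. A small disc
bundle $W_0\subset W$ is therefore a Liouville domain for every
$\lambda_t$. In particular, the completion of $(W_0,\lambda)$ is
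symplectomorphic to $T^*M$.

Finally, $V_1$ is a positive multiple of the gradient of $D$ for the
K\"ahler form $dd^cD$. By Proposition~\ref{prop:critical} it has no
zero outside $\Delta$. Every trajectory in $W\setminus W_0$ thus runs
from $\partial W_0$ to $\partial W$. Hence $(W_0,\lambda)$ and
$(W,\lambda)$ have the same completion.
\end{proof}

\subsection{Rationality and bigness of the tangent bundle}

Let $Z\to M$ be the bundle whose fiber at $x$ consists of the
$1$-jets of sections of $L^\ell$ that do not vanish at $x$, modulo
scalars. It is an algebraic affine bundle under the holomorphic
cotangent bundle. In a local frame, the jet of $s$ has fiber coordinate
$p=\partial\log s(x)$. Define
\begin{equation}\label{eq:Phi}
 \Phi:U\longrightarrow Z,\qquad
 \Phi(x,\bar y)=\bigl(x,\partial_x\log K(x,\bar y)\bigr).
\end{equation}
On the fibers over $M$, this map gives Bochner coordinates
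\cite{Calabi}, which are also used in \cite{Hulin,Lee}. The variety $Z$
is the canonical extension studied by Greb--Wong \cite{GW}, who proved
that $T_M$ is big when $Z$ is affine. We do not know that $Z$ is affine
here, but a birational statement suffices.

\begin{proposition}[Birationality]\label{prop:birational}
The map $\Phi$ is birational. The variety $M$ is rational, and $T_M$ is
big.
\end{proposition}

\begin{proof}
Let $\Sigma=\Phi(\Delta)$. This is the smooth section
$p=\ell\,\partial\varphi$ of $Z$. On $\Delta$, the Jacobian of $\Phi$
is $\det(\ell\varphi_{i\bar j})\ne0$. Hence $\Phi$ is dominant and
generically finite. Also $\Sigma$ is maximally totally real, and so
Zariski dense. By \eqref{eq:Dlocal}, $\Phi(x,\bar y)\in\Sigma$ exactly
when $dD_y(x)=0$. Proposition~\ref{prop:critical} shows that every
point of $\Sigma$ has a single preimage. Thus $\Phi$ has degree one.
Its restriction over a general $x\in M$ is a birational map from $\Mb$
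to $\CC^n$. So $\Mb$ is rational, and therefore so is $M$.

Let $u\in\CC[U]$. The rational function $u\circ\Phi^{-1}$ is
holomorphic near $\Sigma$, so its polar divisor $E$ is disjoint from
$\Sigma$. The inclusion $\Sigma\subset Z$ is a homotopy equivalence,
and hence $c_1(\OO(E))=0$. Since $Z$ is an affine bundle,
Lemma~\ref{lem:contractible} gives
$\Pic Z=\Pic M=H^2(M,\ZZ)$. Thus $E$ is the divisor of a regular
function on $Z$, and $u\circ\Phi^{-1}$ is a quotient of two regular
functions. Consequently $\CC[Z]$ has transcendence degree $2n$.

Filter $\CC[Z]$ by the degree along the fibers. Monomials in $2n$
algebraically independent elements give
$\dim\CC[Z]_{\le k}\ge ck^{2n}$ for some $c>0$ and all large $k$.
Taking leading terms embeds $\CC[Z]_{\le j}/\CC[Z]_{\le j-1}$ in
$H^0(M,\Sym^jT_M)$. Therefore
\[
 \sum_{j=0}^k\dim H^0(M,\Sym^jT_M)\ge ck^{2n},
\]
and $T_M$ is big.
\end{proof}

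\subsection{Proof of Theorem~\ref{thm:main}: Cohomology and the Hilbert
polynomial}

By Lemma~\ref{lem:contractible}, $U$ is a good complexification of $M$
in the sense of Totaro \cite{Totaro}. The use of mixed Hodge theory for
such complexifications goes back to Kulkarni \cite{Kulkarni}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) follows from Lemma~\ref{lem:contractible},
Proposition~\ref{prop:symplectic} and Theorem~\ref{thm:McLean}. Part
(c) is Proposition~\ref{prop:birational}.

To prove (b), note that the projections $U\to M$ and $U\to\Mb$ are
algebraic maps and homotopy equivalences. They induce isomorphisms of
mixed Hodge structures \cite{Deligne}. Restricting to $\Delta$ shows
that the identity of $H^k(M,\QQ)$ is an isomorphism between the Hodge
structures of $M$ and of $\Mb$. Thus $H^{p,q}(M)=H^{q,p}(M)$ as
subspaces of $H^k(M,\CC)$, and both vanish for $p\ne q$. In particular,
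the Euler characteristic is positive and Theorem~\ref{thm:Halperin}
applies.

The bounds follow by a standard count; compare \cite[\S~32]{FHT}. Let
the generators have degrees $2d_1\ge\cdots\ge2d_k$, and the relations
degrees $2e_1\ge\cdots\ge2e_k$. Set $x_{i+1}=\cdots=x_k=0$. The
quotient is still finite-dimensional, so at least $i$ relations remain
nonzero. They lie in $(x_1,\ldots,x_i)^2$, whence $e_i\ge2d_i$. The
Poincar\'e polynomial $\prod_i(1-t^{2e_i})/(1-t^{2d_i})$ has degree
$2n$, so $\sum_i(e_i-d_i)=n$. Therefore
\[
 b_2(M)\le\sum_id_i\le n,\qquad
 \sum_jb_j(M)=\prod_i\frac{e_i}{d_i}\le\prod_i2^{e_i-d_i}=2^n.
\]

In alternative~(i), apply Lemma~\ref{lem:mean} with $f=1$ and with the
constants $a_j$ from the proof of Lemma~\ref{lem:kernel}. For every
real $m>0$, we obtain
\[
 \chi(M,L^m)\int_M\Psi_y^{m/\ell}dv=\int_Mdv,
\]
where $\chi(M,L^m)$ denotes the Hilbert polynomial. Letting $m\to0$
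shows that its constant term is $1$. Since $\Psi_y$ is nonnegative and
real-analytic, the integral extends meromorphically to $m\in\CC$, with
poles only at negative rational numbers \cite{Atiyah}. Every root of
the Hilbert polynomial is such a pole. This proves (d).
\end{proof}

\section{Blow-ups and complete intersections}\label{sec:applications}

Both applications use the following property of the cohomology ring.

\begin{lemma}[Relations without a common factor]\label{lem:factor}
Under Assumption~\ref{ass:main}, there are no homogeneous classes
$u,v_1,v_2\in H^{>0}(M,\QQ)$ that are linearly independent modulo
decomposable classes and satisfy $uv_1=uv_2=0$.
\end{lemma}

\begin{proof}
Such classes can be taken among the generators of a minimal
presentation. Let $I\subset\mathfrak m^2$ be its ideal of relations.
The monomials $uv_1,uv_2\in I$ are independent modulo $\mathfrak m^3$,
hence modulo $\mathfrak mI$. So they belong to a minimal generating set
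of $I$. By Theorem~\ref{thm:main}(b), every such set is a regular
sequence. This is impossible, since the two monomials have a common
factor.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:blowup}: Blow-ups}

\begin{proof}[Proof of Corollary~\ref{cor:blowup}]
Let $\pi:M\to X$ be the blow-down, and let $E_1,\ldots,E_k$ be the
classes of the exceptional divisors. Then
\[
 H^*(M,\QQ)=\pi^*H^*(X,\QQ)\oplus
 \bigoplus_{i=1}^k\bigoplus_{j=1}^{n-1}\QQ E_i^j.
\]
Each $E_i$ annihilates $\pi^*H^{>0}(X,\QQ)$ and every $E_j$ with
$j\ne i$. Write $c_1(L)=\pi^*\eta-\sum_it_iE_i$, with $t_i>0$. Then
$\int_X\eta^n=\int_Mc_1(L)^n+\sum_it_i^n>0$.

If $k\ge2$, the classes $E_1,E_2,\pi^*\eta$ contradict
Lemma~\ref{lem:factor}. Thus $k=1$. Suppose that $\eta$ does not
generate $H^*(X,\QQ)$, and take a class $v\notin\QQ[\eta]$ of least
degree. This degree is less than $2n$, because $\eta^n\ne0$. The
decomposable classes of $M$ in this degree lie in the span of powers of
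$\pi^*\eta$ and of $E_1$. Hence $E_1,\pi^*\eta,\pi^*v$ contradict
Lemma~\ref{lem:factor}. Therefore
$H^*(X,\QQ)=\QQ[\eta]/(\eta^{n+1})$. Finally, $M$ is rational by
Theorem~\ref{thm:main}(c).
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ci}: Projective spaces and
quadrics}

\begin{proof}[Proof of Corollary~\ref{cor:ci}]
\emph{The manifold.}
A smooth complete intersection of dimension $n\ge3$ with $H^{p,q}=0$
for $p\ne q$ is a linear space, a quadric, or an even-dimensional
intersection of two quadrics \cite{Rapoport}. In the last case the
primitive middle cohomology has dimension $n+3$ \cite{Reid}. The
hyperplane class and two independent primitive classes then contradict
Lemma~\ref{lem:factor}. Thus $M=\PP^n$ or $M=Q^n$. Regard $M$ as a
nondegenerate subvariety of $\PP(V)$.

\emph{The kernel.}
Here $\Pic M=\ZZ\,\OO(1)$. By Lemma~\ref{lem:contractible}, each
$M\setminus F_y$ is an irreducible hyperplane section. Since $K$ does
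not vanish on $\Delta$, every component of $\divisor K$ dominates
$\Mb$. Over a general $\bar y$, distinct components restrict to reduced
divisors without common components. Hence $\divisor K=d\Gamma$, where
$L^\ell=\OO(d)$ and $\Gamma$ is a prime divisor of bidegree $(1,1)$.
Thus $K=K_1^d$ for a sesquilinear form $K_1$ on $V$. The punctured cone
over $M$ is connected, so we may choose $K_1$ with $K_1(x,\bar x)>0$ on
it. By polarization, $K_1$ is Hermitian. If $M=\PP^n$, then $K_1$ is
positive definite and $\omega$ is a multiple of a Fubini--Study form.

\emph{The quadric.}
Let $M=\{q(x,x)=0\}$, where $q$ is a nondegenerate symmetric bilinear
form. Write $K_1(x,\bar y)=q(x,\sigma y)$, with $\sigma$ antilinear.
The complement of a nontangent hyperplane section is homotopy
equivalent to $S^n$. Since $F_y$ is contractible, $\sigma$ sends
nonzero null vectors of $q$ to nonzero null vectors. Therefore
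\[
 q(\sigma x,\sigma y)=c\,\overline{q(x,y)}
\]
for a constant $c$. If $c=0$, the image of $\sigma$ is totally
isotropic. Its kernel then has dimension at least two and contains a
nonzero null vector, which is impossible. Thus $c\ne0$ and $\sigma$ is
invertible. Hermitian symmetry gives
\[
 q(x,\sigma y)=\overline{q(y,\sigma x)}=c^{-1}q(\sigma y,\sigma^2x),
\]
so $\sigma^2=c\,\mathrm{id}$. For a nonzero null vector $x$, we have
$K_1(\sigma x,\overline{\sigma x})=cK_1(x,\bar x)$, and hence $c>0$.
After rescaling $K_1$, the map $\sigma$ is a real structure on $V$, and
$q$ is real on its fixed space. There is no nonzero real null vector,
because $K_1$ would vanish on it. So $q$ is definite on the real form,
and it is positive because its Hermitian extension $K_1$ takes positive
values. In an orthonormal real basis, $q=\sum z_j^2$ and
$K_1(z,\bar w)=\sum z_j\bar w_j$. This gives the standard metric of
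$Q^n$.
\end{proof}

\section{Two examples}\label{sec:examples}

The first example shows that the bounds \eqref{eq:betti} are sharp. The
second shows where the method stops.

\subsection{Products of projective lines}

Let $M=(\PP^1)^n$ and $L=\OO(l_1,\ldots,l_n)$, with $l_j\ge1$ and the
product of the Fubini--Study metrics. Homogeneity makes every $B_m$
constant. In affine coordinates,
\[
 K(x,\bar y)=\prod_j(1+x_j\bar y_j)^{l_j},\qquad
 D_0(x)=\sum_jl_j\log(1+|x_j|^2).
\]
The variety $U$ is a product of $n$ affine quadric surfaces. We have
$b_2(M)=n$, $\sum_kb_k(M)=2^n$, and $\chi(M,L^m)=\prod_j(1+l_jm)$.

\subsection{A nonhomogeneous diastasis with one critical point}

Let $M\subset\PP^2\times\PP^1$ be the blow-up of $\PP^2$ at a point,
consisting of the pairs $([z_0:z'],[u])$ with $z'\wedge u=0$. Give it
the metric induced by the Segre embedding. Its kernel is
$K=\langle z,w\rangle\langle u,v\rangle$, where $y=([w],[v])$. We claim
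that the conclusion of Proposition~\ref{prop:critical} holds.

Using the action of $U(2)$, take $v=(1,0)$ and $w=(\alpha,\beta,0)$,
with $\alpha,\beta\ge0$ and $\alpha^2+\beta^2=1$. The open set
$\{u_1\ne0\}$ contains $F_y$. Identify it smoothly with
$\CC\times\PP^1$ by
\[
 u=(1,\zeta),\qquad z=(z_0,t\kappa u),\qquad
 \kappa=(1+|\zeta|^2)^{-1/2},\qquad[z_0:t]\in\PP^1.
\]
Then
\[
 \Psi_y=\kappa^2\,\frac{|\alpha z_0+\beta\kappa t|^2}{|z_0|^2+|t|^2}.
\]
On each fiber $\PP^1$, the only critical point with $\Psi_y\ne0$ is the
maximum, of value $\kappa^2(\alpha^2+\beta^2\kappa^2)$. This expression
has positive derivative in $\kappa$, and $\zeta=0$ is the only critical
point of $\kappa$. The claim follows.

The proofs of Theorem~\ref{thm:main}(a)--(c) use the mean value formula
only through Proposition~\ref{prop:critical}. These conclusions
therefore hold for this surface. Its automorphism group is not
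reductive, so it has no K\"ahler metric of constant scalar curvature,
by the Matsushima--Lichnerowicz theorem. In particular, it has no
regular quantization. A proof of the full conjecture of \cite{ALZ} must
thus use more than the absence of critical points of the diastasis.

\begin{thebibliography}{99}

\bibitem{AL}
C. Arezzo and A. Loi,
\emph{Moment maps, scalar curvature and quantization of K\"ahler
manifolds}, Comm. Math. Phys. \textbf{246} (2004), 543--559.

\bibitem{ALZ}
C. Arezzo, A. Loi, and F. Zuddas,
\emph{On homothetic balanced metrics},
Ann. Global Anal. Geom. \textbf{41} (2012), 473--491.

\bibitem{AP}
C. Arezzo and F. Pacard,
\emph{Blowing up and desingularizing constant scalar curvature K\"ahler
manifolds}, Acta Math. \textbf{196} (2006), 179--228.

\bibitem{Atiyah}
M. F. Atiyah,
\emph{Resolution of singularities and division of distributions},
Comm. Pure Appl. Math. \textbf{23} (1970), 145--150.

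\bibitem{CGR1}
M. Cahen, S. Gutt, and J. Rawnsley,
\emph{Quantization of K\"ahler manifolds. I},
J. Geom. Phys. \textbf{7} (1990), 45--62.

\bibitem{CGR2}
M. Cahen, S. Gutt, and J. Rawnsley,
\emph{Quantization of K\"ahler manifolds. II},
Trans. Amer. Math. Soc. \textbf{337} (1993), 73--98.

\bibitem{CaibarLoi}
M. Caib\u ar and A. Loi,
\emph{Projectively induced K\"ahler--Einstein surfaces},
arXiv:2609.22832.

\bibitem{Calabi}
E. Calabi,
\emph{Isometric imbedding of complex manifolds},
Ann. of Math. (2) \textbf{58} (1953), 1--23.

\bibitem{CAL}
F. Cannas Aghedu and A. Loi,
\emph{The Simanca metric admits a regular quantization},
Ann. Global Anal. Geom. \textbf{56} (2019), 583--596.

\bibitem{CE}
K. Cieliebak and Y. Eliashberg,
\emph{From Stein to Weinstein and Back},
Amer. Math. Soc. Colloq. Publ., vol.~59, 2012.

\bibitem{CM}
R. Cluckers and D. J. Miller,
\emph{Stability under integration of sums of products of real globally
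subanalytic functions and their logarithms},
Duke Math. J. \textbf{156} (2011), 311--348.

\bibitem{CLR}
G. Comte, J.-M. Lion, and J.-P. Rolin,
\emph{Nature log-analytique du volume des sous-analytiques},
Illinois J. Math. \textbf{44} (2000), 884--888.

\bibitem{Deligne}
P. Deligne,
\emph{Th\'eorie de Hodge. II},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem{Donaldson}
S. K. Donaldson,
\emph{Scalar curvature and projective embeddings. I},
J. Differential Geom. \textbf{59} (2001), 479--522.

\bibitem{DMM}
L. van den Dries, A. Macintyre, and D. Marker,
\emph{The elementary theory of restricted analytic fields with
exponentiation}, Ann. of Math. (2) \textbf{140} (1994), 183--205.

\bibitem{FHT}
Y. F\'elix, S. Halperin, and J.-C. Thomas,
\emph{Rational Homotopy Theory},
Graduate Texts in Mathematics, vol.~205, Springer, New York, 2001.

\bibitem{GW}
D. Greb and M. L. Wong,
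\emph{Canonical complex extensions of K\"ahler manifolds},
J. Lond. Math. Soc. (2) \textbf{101} (2020), 786--827.

\bibitem{Halperin}
S. Halperin,
\emph{Finiteness in the minimal models of Sullivan},
Trans. Amer. Math. Soc. \textbf{230} (1977), 173--199.

\bibitem{Hano}
J. Hano,
\emph{Einstein complete intersections in complex projective space},
Math. Ann. \textbf{216} (1975), 197--208.

\bibitem{Huang}
S. Huang,
\emph{Generalized Einstein Laurent polynomials, toric
K\"ahler--Einstein rigidity, and finite exponential families},
arXiv:2609.18067.

\bibitem{Hulin}
D. Hulin,
\emph{K\"ahler--Einstein metrics and projective embeddings},
J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem{Kulkarni}
R. S. Kulkarni,
\emph{On complexifications of differentiable manifolds},
Invent. Math. \textbf{44} (1978), 49--64.

\bibitem{Lee}
C.-H. Lee,
\emph{Projectively induced K\"ahler--Einstein metrics on compact
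threefolds}, arXiv:2612.40889.

\bibitem{LMZ}
A. Loi, R. Mossa, and F. Zuddas,
\emph{Finite TYCZ expansions and cscK metrics},
J. Math. Anal. Appl. \textbf{484} (2020), 123715.

\bibitem{LPZ}
A. Loi, M. Palmieri, and F. Zuddas,
\emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein
polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

\bibitem{Lu}
Z. Lu,
\emph{On the lower order terms of the asymptotic expansion of
Tian--Yau--Zelditch}, Amer. J. Math. \textbf{122} (2000), 235--273.

\bibitem{LuShi}
Z. Lu and Y. Shi,
\emph{Local rigidity of Bergman logarithmic flatness on compact
Hermitian symmetric spaces}, arXiv:2611.14507.

\bibitem{LuTian}
Z. Lu and G. Tian,
\emph{The log term of the Szeg\H{o} kernel},
Duke Math. J. \textbf{125} (2004), 351--387.

\bibitem{MM}
X. Ma and G. Marinescu,
\emph{Holomorphic Morse Inequalities and Bergman Kernels},
Progress in Mathematics, vol.~254, Birkh\"auser, Basel, 2007.

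\bibitem{McLean}
M. McLean,
\emph{Affine varieties, singularities and the growth rate of wrapped
Floer cohomology}, J. Topol. Anal. \textbf{10} (2018), 493--530.

\bibitem{Rapoport}
M. Rapoport,
\emph{Compl\'ement \`a l'article de P. Deligne ``La conjecture de Weil
pour les surfaces K3''}, Invent. Math. \textbf{15} (1972), 227--236.

\bibitem{Rawnsley}
J. Rawnsley,
\emph{Coherent states and K\"ahler manifolds},
Quart. J. Math. Oxford (2) \textbf{28} (1977), 403--415.

\bibitem{Reid}
M. Reid,
\emph{The complete intersection of two or more quadrics},
Ph.D. thesis, University of Cambridge, 1972.

\bibitem{Seidel}
P. Seidel,
\emph{A biased view of symplectic cohomology},
in \emph{Current Developments in Mathematics 2006},
International Press, 2008, 211--253.

\bibitem{Tian}
G. Tian,
\emph{On a set of polarized K\"ahler metrics on algebraic manifolds},
J. Differential Geom. \textbf{32} (1990), 99--130.

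\bibitem{Totaro}
B. Totaro,
\emph{Complexifications of nonnegatively curved manifolds},
J. Eur. Math. Soc. \textbf{5} (2003), 69--94.

\bibitem{Zelditch}
S. Zelditch,
\emph{Szeg\H{o} kernels and a theorem of Tian},
Int. Math. Res. Not. (1998), no.~6, 317--331.

\end{thebibliography}
\end{document}
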